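\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf QUANTUM OPERATIONS BY SUBSTITUTION}

\bigskip

{\it Kharchenko's criterion for multilinear quantum operations is proved by substituting left and right multiplications into the identity $W(a+b)=W(a)+W(b)$. The argument works over every field and for all values of the parameters, and it also describes the binary operations linear in one variable. We then give a short proof that the arithmetic condition in the criterion is sufficient by itself, and that it yields at least $(n-2)!$ independent operations.}

\bigskip

\centerline{\bf INTRODUCTION}

\medskip

The commutator of two primitive elements of a Hopf algebra is primitive. For skew primitive elements this fails, and one has to ask which polynomials, called quantum operations, preserve skew primitivity. The main theorem of Kharchenko's article [1, Thm.~7.5] answers the question for multilinear polynomials in $n$ variables. It identifies the operations with the linear dependences among $(n-1)!$ explicit polynomials $D_\nu$, and shows that a nonzero operation forces $\prod_{i\ne j}p_{ij}=1$.

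Our purpose is to simplify the proof. The central step is to write an operation through iterated skew commutators, in two different ways. In [1] this is done by classifying the left primitive and the right primitive polynomials, using the expansion of the coproduct over subwords and the choice of an extremal word. One can also obtain the two representations from the antipode and Radford's projection onto coinvariants [2]. We need none of these tools. Each representation results from substituting multiplication operators into the identity that defines an operation and applying both sides to $1$.

For ordinary Lie polynomials, the use of commuting left and right multiplications is classical. It belongs to the circle of ideas around Friedrichs' criterion and the Dynkin--Specht--Wever lemma; see [3], [4, Ch.~1], and, for the version with one distinguished variable, [5]. A braided Dynkin operator is studied in [6]. The observation used here is that left multiplication has two twistings, one suited to each side of the coproduct, and these produce exactly the two families of commutators of [1]. The easy converse and the final comparison of coefficients follow [1].

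It was conjectured in [1], and proved in [7], that $\prod_{i\neq j}p_{ij}=1$ already implies the dependence of the $D_\nu$. The lower bound $(n-2)!$ for the number of operations appears in [8]; see also the monograph [9]. The proofs in [7, 8] go through a system of equations in a crossed product with the symmetric group and a theory of decreasing modules. We replace these by two lemmas. The first is a case of a factorization due to Duchamp, Klyachko, Krob, and Thibon [10], which was applied to primitive elements by Fang [6] and to Nichols algebras by Heckenberger and Zheng [11]. Fr\o nsdal and Galindo [12] found the same generic dimension for the constants of a free differential algebra. The passage from generic to arbitrary parameters is taken from [8].

Sections 1 and 2 contain the whole proof of the main theorem (Thm.~2.2). The remaining sections are supplements. We treat binary operations in Sec.~3, the conjecture in Sec.~4, and the exact number of operations in Sec.~5. No result of the works cited is used in the proofs.

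\bigskip

\centerline{\bf 1. QUANTUM VARIABLES AND ADDITIVITY}

\medskip

Fix a field ${\bf k}$, an Abelian group $G$, and $n\ge2$. Each {\it quantum variable} $x_i$, $1\le i\le n$, carries an element $g_i\in G$ and a character $\chi^i:G\to{\bf k}^*$. A {\it value} of $x_i$ in a Hopf algebra, in which $G$ is represented by grouplike elements, is an element $h_i$ with
$$\Delta(h_i)=h_i\otimes1+g_i\otimes h_i,\qquad g^{-1}h_ig=\chi^i(g)h_i\quad(g\in G).$$
A polynomial $W$ in the free algebra $F={\bf k}\langle x_1,\dots,x_n\rangle$ is a {\it quantum operation} if each of its values $h=W(h_1,\dots,h_n)$ is skew primitive, that is, $\Delta(h)=h\otimes1+g\otimes h$ for some grouplike $g$. The $x_i$ are values of themselves in the skew group algebra $H=G*F$, with the coproduct given by the same formulas.

Put $p_{ij}=\chi^i(g_j)$. Every matrix with nonzero entries arises in this way from a free Abelian group. {\it Homogeneous} will mean homogeneous in each variable. We extend $p(x_i,x_j)=p_{ij}$ and $g_{x_i}=g_i$ multiplicatively to words, and so obtain $p(f,f')$ and $g_f$ for homogeneous $f,f'$.

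\smallskip
{\bf Definition 1.1.} Two families $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$ in an associative algebra form a {\it $p$-pair} $(a,b)$ if $a_ib_j=p_{ij}b_ja_i$ for all $i,j$.

\smallskip
For a $p$-pair and homogeneous $f,f'$ we have
\begin{equation}
f(a)f'(b)=p(f,f')\,f'(b)f(a).\tag{1}
\end{equation}
The next lemma restates the definition of an operation in the form Friedrichs used for Lie polynomials.

\smallskip
{\bf LEMMA 1.2.} {\it A homogeneous polynomial $W$ of positive degree is a quantum operation if and only if every $p$-pair satisfies}
\begin{equation}
W(a+b)=W(a)+W(b).\tag{2}
\end{equation}

{\bf Proof.} Given values $h_i$, the elements $a_i=h_i\otimes1$ and $b_i=g_i\otimes h_i$ form a $p$-pair. For it, (2) reads $\Delta(h)=h\otimes1+g_W\otimes h$, where $h=W(h_1,\dots,h_n)$. Thus (2) is sufficient.

Conversely, let $W\neq0$ be an operation, and take $h_i=x_i$ in $H$. In $\Delta(W)=W\otimes1+g\otimes W$, the terms of highest degree in the right factor give $g=g_W$. So (2) holds for this pair. In any $p$-pair, (1) rewrites $W(a+b)-W(a)-W(b)$ as $\sum c_{uv}\,v(b)u(a)$, where $u,v$ are words and the scalars $c_{uv}$ do not depend on the pair. For the pair just chosen, the products $v(b)u(a)=g_vu\otimes v$ are linearly independent. Hence all $c_{uv}$ vanish. The lemma is proved.

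\bigskip

\centerline{\bf 2. THE CRITERION FOR MULTILINEAR OPERATIONS}

\medskip

For homogeneous $f$ and a variable $y$, define two skew commutators,
$$[f,y]^+=fy-p(f,y)\,yf,\qquad [f,y]^-=fy-p(y,f)^{-1}yf.$$
Let $A={\bf k}\langle x_2,\dots,x_n\rangle$, and define linear maps $D^\pm:A\to F$ on words by
$$D^\pm(1)=x_1,\qquad D^\pm(vy)=[D^\pm(v),y]^\pm .$$
Each commutator puts the new letter either on the right or on the left. Therefore $x_1v$ is the only word of $D^\pm(v)$ that begins with $x_1$, and its coefficient is $1$. Likewise the reverse of $x_1v$ is the only word that can end in $x_1$.

\smallskip
{\bf Proposition 2.1.} {\it Let $W$ be homogeneous and linear in $x_1$, and let $x_1\beta$, $\beta\in A$, be the sum of its terms that begin with $x_1$. Then $W$ is a quantum operation if and only if}
$$W=D^+(\beta)=D^-(\beta).$$

{\bf Proof.} Suppose that $W$ is an operation. Consider the following linear operators, written on the right of a homogeneous $f\in F$:
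$$fR_i=fx_i,\qquad fL_i^+=p(f,x_i)\,x_if,\qquad fL_i^-=p(x_i,f)^{-1}x_if.$$
They satisfy
$$R_iL_j^+=p_{ij}L_j^+R_i,\qquad L_i^-R_j=p_{ij}R_jL_i^-.$$
Indeed, both sides of the first relation send $f$ to $p_{ij}p(f,x_j)\,x_jfx_i$, and both sides of the second send it to $p(x_i,f)^{-1}x_ifx_j$. Put
$$R=(R_1,\dots,R_n),\qquad \Lambda^\pm=(0,-L_2^\pm,\dots,-L_n^\pm).$$
Then $(R,\Lambda^+)$ and $(\Lambda^-,R)$ are $p$-pairs. Every word of $W$ contains $x_1$, so $W(\Lambda^\pm)=0$, and (2) becomes
$$W(R)=W(R+\Lambda^\pm).$$
Apply both sides to $1\in F$. The left side gives $W$. On the right side $x_1$ acts as $R_1$, while $x_j$, $j\ge2$, acts as $f\mapsto[f,x_j]^\pm$, which kills $1$. So a word $x_1v$ gives $D^\pm(v)$, and any other word gives $0$. Thus $W=D^\pm(\beta)$.

For the converse, take a $p$-pair. Write $f(c;a+b)$ for the result of substituting $x_1\mapsto c$ and $x_j\mapsto a_j+b_j$, $j\geq2$. By (1), $b_j$ cancels from the $+$ commutator of $f(a)$ with $a_j+b_j$, and $a_j$ cancels from the $-$ commutator of $f(b)$ with $a_j+b_j$. Applying this to one commutator after another, we get
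\begin{equation}
D^+(\beta)(a_1;a+b)=D^+(\beta)(a),\qquad D^-(\beta)(b_1;a+b)=D^-(\beta)(b).\tag{3}
\end{equation}
If $W=D^+(\beta)=D^-(\beta)$, then linearity in $x_1$ gives
$$W(a+b)=W(a_1;a+b)+W(b_1;a+b)=W(a)+W(b).$$
The proposition is proved.

\smallskip
Let $S_n^1$ be the group of permutations of $\{1,\dots,n\}$ that fix $1$. For $\nu\in S_n^1$ put
$$v_\nu=x_{\nu(2)}\cdots x_{\nu(n)},\qquad D_\nu=D^+(v_\nu)-D^-(v_\nu).$$
The $D_\nu$ are the polynomials (37) of [1], because the parameters used there are $q_k=p(x_1\cdots x_{k-1},x_k)$ and $q_k^*=p(x_k,x_1\cdots x_{k-1})^{-1}$. Finally, set
$$P=\prod_{1\le i\ne j\le n}p_{ij}.$$

{\bf THEOREM 2.2} (Kharchenko [1, Thm.~7.5]). {\it A nonzero multilinear quantum operation in $x_1,\dots,x_n$ exists if and only if $P=1$ and the $D_\nu$, $\nu\in S_n^1$, are linearly dependent. Moreover,
$$(\beta_\nu)\longmapsto\sum_{\nu\in S_n^1}\beta_\nu D^+(v_\nu)$$
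is an isomorphism from the space of dependences $\sum\beta_\nu D_\nu=0$ onto the space of multilinear quantum operations.}

\smallskip
{\bf Proof.} Put $\beta=\sum\beta_\nu v_\nu$. A dependence is the same thing as an equality $D^+(\beta)=D^-(\beta)$, and the terms of $D^+(\beta)$ that begin with $x_1$ add up to $x_1\beta$. So the second assertion is the multilinear case of Proposition 2.1.

It remains to see that a nontrivial dependence forces $P=1$. Choose $\nu$ with $\beta_\nu\ne0$. Comparing the coefficients of $x_{\nu(n)}\cdots x_{\nu(2)}x_1$ in $D^+(\beta)$ and $D^-(\beta)$, we find
$$(-1)^{n-1}\beta_\nu\prod_{i<j}p_{\nu(i)\nu(j)}=(-1)^{n-1}\beta_\nu\prod_{i<j}p_{\nu(j)\nu(i)}^{-1},$$
that is, $P=1$. The theorem is proved.

\bigskip

\centerline{\bf 3. BINARY OPERATIONS}

\medskip

Proposition 2.1 allows the variables other than $x_1$ to repeat, so it also covers the binary case. Write $x=x_1$, $y=x_2$, and $q=p_{22}$.

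\smallskip
{\bf THEOREM 3.1} ([1, Thm.~6.1]). {\it A nonzero operation of degree $1$ in $x$ and degree $m\ge1$ in $y$ exists if and only if one of the following holds:

{\rm(i)} $p_{12}p_{21}=q^{1-m}$;

{\rm(ii)} $q$ has finite order $d>1$, $d\mid m$, and $(p_{12}p_{21})^d=1$.

\noindent Up to a scalar, the operation is $D^+(y^m)=D^-(y^m)$. In case {\rm(ii)} it is obtained from $x$ by applying $f\mapsto fy^d-p_{12}^dy^df$ a total of $m/d$ times.}

\smallskip
{\bf Proof.} Here $\beta$ is a multiple of $y^m$, so we need only decide when $D^+(y^m)=D^-(y^m)$. Let $R$ and $L$ be the ordinary right and left multiplications by $y$, which commute. Then
$$D^+(y^m)=x\cdot\prod_{s=0}^{m-1}(R-p_{12}q^sL),\qquad D^-(y^m)=x\cdot\prod_{s=0}^{m-1}(R-p_{21}^{-1}q^{-s}L).$$
These agree exactly when the multisets $\{p_{12}q^s\}$ and $\{p_{21}^{-1}q^{-s}\}$ agree. After multiplication by $p_{21}q^{m-1}$ the condition reads $rM=M$, where $r=p_{12}p_{21}q^{m-1}$ and $M$ is the multiset $\{1,q,\dots,q^{m-1}\}$.

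If $q^m\ne1$, then $1$ is the only element with greater multiplicity in $M$ than in $qM$. When $rM=M$, the element $r$ has this property too. So the condition is $r=1$, which is (i).

If $q^m=1$ and $q$ has order $d$, then $M$ consists of $m/d$ copies of the group of $d$th roots of unity, and the condition is $r^d=1$. This is (i) for $d=1$ and (ii) for $d>1$. The first product above then equals $(R^d-p_{12}^dL^d)^{m/d}$. The theorem is proved.

\bigskip

\centerline{\bf 4. SUFFICIENCY OF THE ARITHMETIC CONDITION}

\medskip

Let $N=\{2,\dots,n\}$. For $S\subseteq N$, let $A_S$ be the span of the words that use each $x_i$, $i\in S$, once and no other letter; in particular $A_\emptyset={\bf k}$. Let $P_S$ be the product of the $p_{ij}$ over all $i\ne j$ in $S\cup\{1\}$, so that $P_N=P$.

On polynomials linear in $x_1$ define a linear map $\partial$ by $\partial(ux_1v)=p(u,x_1)\,uv$, and put $\Theta=\partial\circ D^+$. Then $\Theta$ maps each $A_S$ to itself, $\Theta(1)=1$, and
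\begin{equation}
\Theta(vy)=\Theta(v)\,y-p(x_1v,y)\,p(y,x_1)\,y\,\Theta(v).\tag{4}
\end{equation}

{\bf LEMMA 4.1.} {\it Let $|S|=m\ge1$, and suppose that $P_T\ne1$ for every nonempty proper subset $T$ of $S$. Then $\Theta$ is bijective on $A_S$ if $P_S\ne1$, and has a kernel of dimension $(m-1)!$ there if $P_S=1$.}

\smallskip
{\bf Proof.} By (4), $\Theta$ acts on $A_S$ as the map $vy\mapsto\Theta(v)y$ followed by $1-C$, where
$$C(uy)=p(x_1u,y)\,p(y,x_1)\,yu.$$
The first map is bijective by induction on $m$. The $m!$ words of $A_S$ fall into $(m-1)!$ classes under rotation, and $C$ acts on the span of each class as a weighted cyclic shift. A full turn moves every letter once, so the product of the weights is $P_S$. Hence the kernel of $1-C$ on each such span is zero if $P_S\ne1$, and is one-dimensional if $P_S=1$. The lemma is proved.

\smallskip
{\bf LEMMA 4.2.} {\it Suppose that $P_S\ne1$ for every nonempty proper subset $S$ of $N$. If $\beta\in A_N$ and $\Theta(\beta)=0$, then $W=D^+(\beta)$ is a quantum operation.}

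\smallskip
{\bf Proof.} In view of the first equality in (3), it suffices to show that $W(b_1;a+b)=W(b)$ for every $p$-pair. We first claim that
\begin{equation}
W(b_1;a+b)=\sum_wD^+(w)(b)\,f_w(a).\tag{5}
\end{equation}
Here $w$ runs over the words of all the spaces $A_S$, $S\subseteq N$, and for $w\in A_S$ the polynomial $f_w\in A_{N\setminus S}$ does not depend on the pair. To see this, start from $b_1=D^+(1)(b)$ and take the commutators one at a time. If $D=D^+(w)$, $f$ is homogeneous, and $c=p(Df,x_j)$, then (1) gives
\begin{multline*}
D(b)f(a)(a_j+b_j)-c\,(a_j+b_j)D(b)f(a)\\
=p(f,x_j)\,D^+(wx_j)(b)\,f(a)+D(b)\,\bigl(fx_j-c\,p(x_j,D)\,x_jf\bigr)(a).
\end{multline*}
Thus each step preserves the required form, which proves (5).

Now use (5) for the following $p$-pair in $H\otimes H\otimes H$:
$$a_1=0,\quad b_1=g_1\otimes g_1\otimes x_1,\quad a_j=x_j\otimes1\otimes1,\quad b_j=g_j\otimes x_j\otimes1\quad(j\ge2).$$
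Moving $b_1$ to the left past either $a_j$ or $b_j$ produces the factor $p_{j1}$. Hence (5) turns into
$$b_1\,\Theta(\beta)(a+b)=b_1\sum_w\Theta(w)(b)\,f_w(a).$$
The left side is zero, and the products $b_1v(b)u(a)$, for words $u,v\in A$, are linearly independent. So $\sum_w\Theta(w)\otimes f_w=0$ in $A\otimes A$.

Take the component of this equality in $A_S\otimes A_{N\setminus S}$ with $S\ne N$. By Lemma 4.1, or trivially if $S=\emptyset$, the map $\Theta$ is injective on $A_S$. Therefore $f_w=0$ for all words $w\in A_S$. The remaining $f_w$ are scalars, so the right side of (5) does not involve $a$. Putting $a=0$ in (5) shows that it equals $W(b)$. The lemma is proved.

\smallskip
{\bf THEOREM 4.3} ([7, 8]). {\it If $P=1$, then the multilinear quantum operations in $x_1,\dots,x_n$ form a space of dimension at least $(n-2)!$. In particular, a nonzero one exists if and only if $P=1$.}

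\smallskip
{\bf Proof.} If $P_S\ne1$ for all nonempty proper $S\subset N$, the bound follows from the two lemmas, since $D^+$ is injective.

In general, take indeterminates $t_{ij}$ for $i\ne j$, $(i,j)\ne(1,2)$. Let $t_{12}$ be the inverse of their product, and let $t_{ii}=1$. For the matrix $(t_{ij})$ over the field ${\bf k}(t_{ij})$ we have $P=1$, while each $P_S$ with $S$ nonempty and proper is a nonempty product of indeterminates or the inverse of one. By the first case and Theorem 2.2, the coefficient matrix of the $D_\nu$ has rank at most $(n-1)!-(n-2)!$.

The larger minors of this matrix are thus zero as Laurent polynomials in the indeterminates. Since $\prod_{i\neq j}p_{ij}=1$, we may specialize $t_{ij}$ to $p_{ij}$ for all $i\ne j$, and the minors remain zero. Theorem 2.2 now gives both assertions. The theorem is proved.

\bigskip

\centerline{\bf 5. THE NUMBER OF OPERATIONS}

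\medskip

A set of variables is called {\it conforming} in [1] if the product of its parameters $p_{ij}$, $i\ne j$, equals $1$. It is shown in [8] that the bound $(n-2)!$ is attained when some variable lies in every conforming subset. We prove equality under a different hypothesis, the one used in [1] for $n=4$: no proper conforming subset contains both $x_1$ and $x_n$. Hypotheses of this shape are familiar from nonresonance theorems for hyperplane arrangements [13].

\smallskip
{\bf THEOREM 5.1.} {\it Suppose that $P=1$, and that $P_S\ne1$ for every proper subset $S\subset N$ containing $n$. Then the space of multilinear operations has dimension exactly $(n-2)!$. An operation is determined by its coefficients at the words that begin with $x_1$ and end in $x_n$, and these coefficients are arbitrary.}

\smallskip
{\bf Proof.} There are $(n-2)!$ such words. By Theorem 4.3, it suffices to show that every nonzero operation $W=D^+(\beta)=D^-(\beta)$ involves one of them.

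Among the words $ux_nw$ occurring in $\beta$, choose one with $u$ of maximal length. Let $ux_n\gamma\ne0$ be the sum of the terms of $\beta$ that begin with $ux_n$, and put $z=x_1ux_n$. If $x_1$ precedes $x_n$ in a word of $D^\pm(u'x_nw')$, then the letters between them form a subsequence of $u'$. By maximality, this word contains the block $z$ only if $u'=u$ and all letters of $ux_n$ were put on the right. So the terms of $D^\pm(\beta)$ that contain the block $z$ add up to the iterated commutator $D^\pm(\gamma)$, started from $z$ in place of $x_1$.

These two sums are equal. Compare their coefficients at the word formed by the reverse of $w$ followed by $z$. As in Theorem 2.2, this gives $P/P_S=1$, where $S$ is the set of indices in $ux_n$. Hence $P_S=1$, and so $S=N$. Thus $w$ is empty and $x_1ux_n$ occurs in $W$. The theorem is proved.

\smallskip
Let $n=3$ and $P=1$. If $p_{ij}p_{ji}\ne1$ for some $i\ne j$, then Theorem 5.1 applies after renumbering, and the operation is unique up to a scalar. Otherwise $D^+=D^-$ on $A_N$, and $D^+(x_2x_3)$, $D^+(x_3x_2)$ form a basis of the operations. This recovers [1, Thm.~8.1].

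For $n=4$ the hypothesis on proper subsets is condition $\Gamma_4^{(14)}$ of [1], and we obtain the two independent operations of the first part of [1, Thm.~8.4]. The second part of that theorem, on superpositions when every such condition fails, is not treated here.

\bigskip

\centerline{\bf REFERENCES}

\begin{enumerate}
\item V. K. Kharchenko, An algebra of skew primitive elements, {\it Algebra and Logic} {\bf 37} (1998); arXiv:math/0006077.
\item D. E. Radford, The structure of Hopf algebras with a projection, {\it J. Algebra} {\bf 92} (1985), 322--347.
\item D. Finkelstein, On relations between commutators, {\it Comm. Pure Appl. Math.} {\bf 8} (1955), 245--250.
\item C. Reutenauer, {\it Free Lie Algebras}, Clarendon Press, Oxford, 1993.
\item G. Lakos, The Dynkin--Specht--Wever lemma and some associated constructions, arXiv:2407.20718.
\item X. Fang, On defining ideals and differential algebras of Nichols algebras, arXiv:1104.0973.
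\item V. K. Kharchenko, An existence condition for multilinear quantum operations, {\it J. Algebra} {\bf 217} (1999), 188--228.
\item V. K. Kharchenko, Multilinear quantum Lie operations, {\it Zap. Nauchn. Sem. POMI} {\bf 272} (2000), 321--340; arXiv:math/0105106.
\item V. K. Kharchenko, {\it Quantum Lie Theory}, Lecture Notes in Math. 2150, Springer, 2015.
\item G. Duchamp, A. Klyachko, D. Krob, and J.-Y. Thibon, Noncommutative symmetric functions III: Deformations of Cauchy and convolution algebras, {\it Discrete Math. Theor. Comput. Sci.} {\bf 1} (1997), 159--216.
\item I. Heckenberger and Y. Zheng, A characterization of Nichols algebras of diagonal type which are free algebras, arXiv:1806.05903.
\item C. Fr\o nsdal and A. Galindo, The ideals of free differential algebras, arXiv:math/9806069.
\item D. C. Cohen, A. Dimca, and P. Orlik, Nonresonance conditions for arrangements, {\it Ann. Inst. Fourier} {\bf 53} (2003), 1883--1896.
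\end{enumerate}

\end{document}
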